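\documentclass[twoside,reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The energy of a single unknown source]{An inverse problem for a hyperbolic system on a vector bundle and the energy of a single unknown source}
\author{Claude}
\date{Autonomous unpublished manuscript}
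\maketitle

\begin{abstract}
We show that a hyperbolic system on a real vector bundle over a closed manifold is determined, together with the bundle and the manifold, by the total energy of the waves produced by one generic unknown source, fired twice. For operators with scalar principal symbol, the source may be confined to one fixed, arbitrarily small, unknown open set, provided that this set has no metric symmetry. We prove that this condition is generic and cannot be omitted.
\end{abstract}

\section{Introduction and statement of results}

Let $M$ be a closed connected smooth manifold of dimension $n\ge2$ with a smooth positive density $d\mu$, and let $V\to M$ be a real vector bundle of rank $d\ge1$ with a Riemannian structure $\langle\cdot,\cdot\rangle$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(M,V)$. Let $A$ be a symmetric elliptic differential operator of second order on sections of $V$, with smooth coefficients, such that $(Au,u)\ge c\|u\|^2$ for some $c>0$. We call $\cS=(M,d\mu,V,A)$ a \emph{system}.

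For a source $F\in L^2_{\rm loc}(\R,L^2(M,V))$ vanishing for large negative $t$, let $u^F$ be the solution of
\[
(\p_t^2+A)u=F,\qquad u=0\ \text{ for large negative }t.
\]
Its energy is $E_A(F;t)=\frac12\|\p_tu^F(t)\|^2+\frac12(Au^F(t),u^F(t))$. We put $(\tau_TF)(t)=F(t+T)$.

Krupchyk and Lassas \cite[Theorem 1.1]{KL} proved that energies determine $V$ and $A$ even if the sources are unknown. In their theorem $M$ and $d\mu$ are given. For every set $U_p$ in a basis of the topology of $M$, and every interval $I_q$ in a basis of the topology of $\R$, there is a dense countable family of sources in $U_p\times I_q$. The data are the energies of all sums of $N$ time shifts of these sources with disjoint time supports, $N=1,2,\dots$.

The purpose of this paper is to replace these families by a single source, and the sets $U_p$ by a single set. Suppose that $F$ vanishes for $t$ outside a closed set $J\subset[0,\infty)$, which we call the \emph{schedule}. Our data are the \emph{energy functions}
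\begin{equation}\label{eq_data}
\cE^{(1)}(t)=E_A(F;t),\qquad \cE^{(2)}(T,t)=E_A(F+\tau_TF;t),
\end{equation}
given for $t\ge0$ and for those $T>0$ for which $J\cap(J-T)=\emptyset$. Thus the source is fired once or twice, and, as in \cite{KL}, the firings never overlap.

An \emph{isomorphism} of two systems $\cS_1,\cS_2$ is an operator $S:L^2(M_1,V_1)\to L^2(M_2,V_2)$ such that
\begin{equation}\label{eq_iso}
SA_1=A_2S,\qquad (Su)(\kappa(x))=\rho(x)\Phi(x)u(x),
\end{equation}
where $\kappa:M_1\to M_2$ is a diffeomorphism, $\Phi:V_1\to V_2$ is a bundle isometry covering $\kappa$, and $\rho>0$ satisfies $\rho^2\kappa^*d\mu_2=d\mu_1$. Isomorphisms preserve energies. For $\kappa=\mathrm{id}$ and $d\mu_1=d\mu_2$ this is the notion used in \cite{KL}. The word \emph{generic} refers to a residual set, that is, a set containing a dense $G_\delta$.

Choose an auxiliary Riemannian metric on $M$ and a dense sequence $(x_m)$ in $M$, and set
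\begin{equation}\label{eq_Omega}
\Omega=\bigcup_{m\ge1}B(x_m,r_m)\times(r_m,2r_m),\qquad r_m=2^{-m}.
\end{equation}
Let $\cX(\Omega)$ be the Fr\'echet space of smooth sources vanishing outside $\Omega$. Our first result holds for all systems.

\begin{thm}\label{thm_one}
For every system $\cS$ and every set $\Omega$ as in \eqref{eq_Omega} there is a residual set $\cG(\cS,\Omega)\subset\cX(\Omega)$ with the following property. Let $F_1\in\cG(\cS_1,\Omega_1)$, and let $F_2$ be a source for a system $\cS_2$. Assume that either
\begin{itemize}
\item[(i)] $F_2\in\cG(\cS_2,\Omega_2)$ for some $\Omega_2$ as in \eqref{eq_Omega}, or
\item[(ii)] $M_1=M_2$, $d_1=d_2$, and $F_2$ is any $L^2$ source vanishing outside $\Omega_1$.
\end{itemize}
If $F_1$ and $F_2$ have the same energy functions for the schedule $J=[0,1]$, then $\cS_1$ and $\cS_2$ are isomorphic. In case {\rm(ii)} one can take $\kappa=\mathrm{id}$.
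\end{thm}

In case (i) the manifold, its dimension, the density and the positions $x_m$ are all unknown. The pieces of the source cannot be fired separately, and nothing is assumed about the multiplicities of the eigenvalues of $A$.

We next consider a source which stays in one fixed region $U\subset M$. Two kinds of regions will be used. Let
\[
K(w,\eps)=\inf_{v\in H^1}\big(\|w-v\|_{L^2}+\eps\|v\|_{H^1}\big).
\]
We call a measurable set $U$ \emph{rough} if $M$ has a countable basis of smoothly bounded open sets $O$, each of which admits a sequence $\eps_k\to0$ with the following property: for $\theta\in C^\infty(M)$ the relation $K(\theta\chi_U,\eps_k)=o(\eps_k^{1/4})$ holds if $\supp\theta\cap\overline O=\emptyset$, and fails if $\theta$ does not vanish identically on $O$.

A partition of a Riemannian manifold $(M,g)$ into closed classes is \emph{equidistant} if the distance to each class is constant on each class. Examples are the orbits of a closed group of isometries and the fibers of a Riemannian covering. We call a non-empty open set $U$ \emph{asymmetric} for $g$ if the only equidistant partition for which $\overline U$ is a union of classes is the partition into points. We say that $A$ is of \emph{Laplace type} if its principal symbol is $|\xi|_g^2\,\mathrm{Id}$ for a metric $g$.

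Let $J_\infty=\bigcup_{m\ge1}[4^m,4^m+1]$ be the schedule of an intermittent source.

\begin{thm}\label{thm_region}
Let $\cS_j$ be systems and let $U_j\subset M_j$, $j=1,2$. Assume that either
\begin{itemize}
\item[(a)] $U_1$ and $U_2$ are rough, or
\item[(b)] $A_j$ is of Laplace type and $U_j$ is asymmetric for its metric, $j=1,2$.
\end{itemize}
Let $J=J_\infty$. There are residual sets $\cG_j\subset L^2_{\rm loc}(J,L^2(U_j,V_j))$, each depending only on $\cS_j$ and $U_j$, with the following property. If $F_1\in\cG_1$ and $F_2\in\cG_2$ have the same energy functions, then there is an isomorphism $S$ of $\cS_1$ onto $\cS_2$ such that $SF_1=F_2$, and $\kappa(U_1)=U_2$ up to a null set.

If the eigenvalues of $A_1$ have multiplicity at most two, the same holds with $J=[0,1]$. If $d_1=d_2$, then in {\rm(b)} the set $U_2$ may be any non-empty open set.
\end{thm}

Thus the region and the source are recovered as well. The hypotheses on the region are generic.

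\begin{thm}\label{thm_generic}
\begin{itemize}
\item[(i)] A generic measurable subset of $M$, with respect to the distance $\mu(U\triangle U')$, is rough.
\item[(ii)] Every non-empty open subset of $M$ contains an open set which is asymmetric for all Riemannian metrics on $M$.
\item[(iii)] Let $U$ be the interior of a compact $n$-dimensional submanifold with non-empty smooth boundary. Then $U$ is asymmetric for a generic smooth metric. For every metric, $\varphi(U)$ is asymmetric for a generic $\varphi\in\Diff(M)$.
\end{itemize}
\end{thm}

Consequently, one source in one region suffices for every system, and for every operator of Laplace type the region can be open and arbitrarily small. For a generic operator of Laplace type, one source in any prescribed smooth cylinder $U\times[0,1]$ suffices, see Remark \ref{rem_simple}. The theorem of \cite{KL} also follows from our arguments, with $N\le2$ and without knowledge of $M$ and $d\mu$, see Remark \ref{rem_KL}.

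Theorem \ref{thm_region} is false for arbitrary regions. We show in Section \ref{sec_examples} that in (a) no open set will do, and that in (b) asymmetry cannot be omitted, even for scalar operators and arbitrarily small discs. Two questions are left open. We do not know whether the multiplicity assumption is needed when $J=[0,1]$, and we do not classify the regions which are not asymmetric but still give uniqueness.

Let us compare these results with earlier work. Energy measurements for known boundary sources were studied in \cite{KKLM}. By the boundary control method \cite{BK}, local measurements determine a manifold \cite{HLOS} and an operator of Laplace type on it \cite{KOP,Chien,SS}. These results use all sources in a known set, and the waves are observed pointwise. One specially designed, known source is used in \cite{HLO,LW}. In the passive problems of \cite{FK} the initial data are unknown, but the wave is again observed on a known open set. In \eqref{eq_data} no point value of a source or of a wave is available.

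The closest precedent for Theorem \ref{thm_region}(b) is the wave spectrum of Belishev \cite{Bel}, which recovers a manifold with boundary from a unitary copy of its scalar minimal Laplacian, under a no-symmetry condition called simplicity. The idea of iterating domains of influence in Subsection \ref{sec_asym} is his, and asymmetry is an interior analogue of his condition. Intertwining operators which preserve order are treated in \cite{AtE}. The polarization of the energy and the use of sources converging to delta distributions come from \cite{KL}.

The paper is organized as follows. Section \ref{sec_prelim} contains preliminaries. Theorems \ref{thm_one}, \ref{thm_region} and \ref{thm_generic} are proved in Sections \ref{sec_one}, \ref{sec_region} and \ref{sec_generic}, and Section \ref{sec_examples} gives the examples of non-uniqueness.

\section{Preliminaries}\label{sec_prelim}

\subsection{Some facts on hyperbolic systems}
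The operator $A$ is self-adjoint on $H^2(M,V)$ and has discrete spectrum. Put $\Lambda=A^{1/2}$. Then $\|\Lambda^su\|$ is an equivalent norm on $H^s(M,V)$ for all $s\in\R$, see \cite{Shubin}. For $\omega>0$ let $P_\omega$ be the orthogonal projection onto $\ker(\Lambda-\omega)$, which may be zero. We complexify $L^2(M,V)$, with the inner product linear in the first argument, and set
\[
\psi_F(t)=\int_{-\infty}^te^{-is\Lambda}F(s)\,ds,\qquad z_F(t)=e^{it\Lambda}\psi_F(t).
\]
By Duhamel's formula $z_F=\p_tu^F+i\Lambda u^F$. Hence
\begin{gather}
2E_A(F;t)=\|\psi_F(t)\|^2,\label{eq_energy}\\
E_A(F+\tau_TG;t)-E_A(F;t)-E_A(G;t+T)=\re\,(z_F(t),z_G(t+T)).\label{eq_cross}
\end{gather}
For a source with the schedule $[0,1]$ we write $w_F=\psi_F(1)$.

If $f(T)=\re\sum_{\omega>0}c_\omega e^{-iT\omega}$ is an absolutely convergent series and $\mathcal T\subset(0,\infty)$ has density one, then
\begin{equation}\label{eq_Bohr}
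c_\omega=\lim_{L\to\infty}\frac2L\int_{\mathcal T\cap(0,L)}f(T)e^{iT\omega}\,dT.
\end{equation}

We need the finite speed of propagation for general systems. We recall a proof by exponential weights, cf.\ \cite{Sikora}.

\begin{lem}\label{lem_speed}
Let $a$ be the principal symbol of $A$, fix a metric on $M$, and put $c^2=\max_{|\xi|=1}\|a(x,\xi)\|$. Then $\cos(t\Lambda)f$ is supported within the distance $c|t|$ of $\supp f$.
\end{lem}

\begin{proof}
Let $\theta$ be smooth and real with $|d\theta|\le1$. Since $[\theta,A]$ is skew-symmetric and $[\theta,[\theta,A]]=-2a(d\theta)$, we have
\[
(e^{\lambda\theta}Ae^{-\lambda\theta}u,u)=(Au,u)-\lambda^2(a(d\theta)u,u)\ge-c^2\lambda^2\|u\|^2
\]
for real $u$. Thus $\|e^{\lambda\theta}(A+\sigma^2)^{-1}e^{-\lambda\theta}\|\le1$ when $c\lambda=\sqrt{\sigma^2-1}$. If $\dist(\supp f,\supp h)>r$, we can take $\theta\le0$ on $\supp f$ and $\theta\ge r$ on $\supp h$. The Laplace transform $\sigma((A+\sigma^2)^{-1}f,h)$ of the bounded continuous function $(\cos(t\Lambda)f,h)$ is then $O(\sigma e^{-\sigma r/c})$ as $\sigma\to+\infty$. Hence this function vanishes for $0\le t<r/c$.
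\end{proof}

For operators of Laplace type we use the following form of Tataru's unique continuation theorem \cite{Tataru,EINT}, see \cite{KOP,Chien} for the setting of bundles. If $O$ is open and a smooth solution of $(\p_t^2+A)u=0$ on $M\times\R$ vanishes on $O\times(-r,r)$, then it vanishes where $\dist(x,O)+|t|<r$.

\begin{lem}\label{lem_control}
Let $A$ be of Laplace type, let $O\ne\emptyset$ be open, and let $O_r=\{\dist(\cdot,O)<r\}$. The sections $\cos(t\Lambda)f$ with $f\in L^2(O,V)$ and $|t|<r$ span a dense subspace of $L^2(O_r,V)$.
\end{lem}

\begin{proof}
They belong to $L^2(O_r,V)$ by Lemma \ref{lem_speed}. If $w$ is orthogonal to all of them, then $\cos(t\Lambda)w$ vanishes on $O\times(-r,r)$. Mollifying in time and using unique continuation, we get $w=0$ on $O_r$.
\end{proof}

We call $U$ a \emph{uniqueness set} if no non-zero eigensection of $A$ vanishes almost everywhere on $U$. A rough set is a uniqueness set, since it meets every non-empty open set in a set of positive measure. For operators of Laplace type, so is every non-empty open set, by unique continuation.

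\subsection{Some facts on intertwining operators}
By an \emph{intertwiner} we mean a surjective linear isometry $S:L^2(M_1,V_1)\to L^2(M_2,V_2)$ with $SA_1=A_2S$. It is an isomorphism between the Sobolev spaces of each order, and therefore between the spaces of smooth sections.

\begin{prop}\label{prop_local}
Let $S$ be an intertwiner such that, for every $f\in C^\infty(M_1)$, the operator $SfS^{-1}$ is multiplication by a scalar function. Then $d_1\ge d_2$. If $d_1=d_2$, then $S$ is an isomorphism of systems.
\end{prop}

\begin{proof}
The function $SfS^{-1}$ is smooth, since it preserves smooth sections. We obtain an injective unital homomorphism $C^\infty(M_1)\to C^\infty(M_2)$. As the real characters of $C^\infty(M_1)$ are the point evaluations, it has the form $f\mapsto f\circ\sigma$ with $\sigma:M_2\to M_1$ smooth and onto.

A smooth section vanishing at $x$ is a finite sum of sections $fu$ with $f(x)=0$, so its image vanishes on $\sigma^{-1}(x)$. Hence $(Su)(y)=\Psi(y)u(\sigma(y))$ with smooth linear maps $\Psi(y)$. Since $S$ maps onto $C^\infty(M_2,V_2)$, the induced map $V_{1,x}\to\bigoplus_{y\in Y}V_{2,y}$ is onto for every finite $Y\subset\sigma^{-1}(x)$. Thus $d_1\ge d_2\,\#\sigma^{-1}(x)$.

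If $d_1=d_2$, then $\sigma$ is a homeomorphism, so $n_1=n_2$, and each $\Psi(y)$ is invertible. As $S$ is an isometry, $\mu_1(\sigma(D))\ge c\mu_2(D)$ for all small balls $D$, with $c>0$. Hence $\sigma$ has no critical points and is a diffeomorphism. Using once more that $S$ is an isometry, we obtain \eqref{eq_iso}.
\end{proof}

\section{Proof of Theorem \ref{thm_one}}\label{sec_one}

\subsection{Information contained in the energy functions}
It costs nothing to treat a finite or countable family $(F_\alpha)$ of sources with the schedule $[0,1]$. We call the real sections
\[
\re P_\omega w_{F_\alpha}=\int_0^1\cos(\omega t)P_\omega F_\alpha(t)\,dt,\qquad
\im P_\omega w_{F_\alpha}=-\int_0^1\sin(\omega t)P_\omega F_\alpha(t)\,dt
\]
the \emph{excited eigensections}, and enumerate them as $\phi_1,\phi_2,\dots$. When two systems are compared, $\omega$ runs through the union of the spectra of $\Lambda_1$ and $\Lambda_2$, and the same enumeration is used for both. So $\phi_k^{(1)}$ and $\phi_k^{(2)}$ belong to the same frequency $\omega_k$.

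\begin{lem}\label{lem_data}
Suppose that $E_A(F_\alpha;t)$ and $E_A(F_\alpha+\tau_TF_\beta;t)$, $0\le t\le1<T$, are the same for two systems. Then for all indices and almost all $t$,
\[
(F^{(1)}_\alpha(t),\phi_k^{(1)})=(F^{(2)}_\alpha(t),\phi_k^{(2)}),\qquad
(\phi_k^{(1)},\phi_l^{(1)})=(\phi_k^{(2)},\phi_l^{(2)}).
\]
\end{lem}

\begin{proof}
By \eqref{eq_cross} and the conservation of energy, the data determine
\[
\re\sum_\omega e^{-iT\omega}(\psi_{F_\alpha}(t),P_\omega w_{F_\beta}),\qquad T>1.
\]
By \eqref{eq_Bohr} they determine each coefficient. The derivative of the coefficient in $t$ is $e^{-it\omega}(F_\alpha(t),P_\omega w_{F_\beta})$. As $F_\alpha$ is real, this gives the first identity. Integration against $\cos(\omega_kt)$ and $\sin(\omega_kt)$ gives the second.
\end{proof}

A single source excites at most two directions in each eigenspace, so the $\phi_k$ need not be complete. We shall show that they nevertheless determine the system.

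\subsection{Generic sources}
We define $\cG(\cS,\Omega)$ as the set of sources having the properties in the next two lemmas.

\begin{lem}\label{lem_jets}
For a generic $F\in\cX(\Omega)$, the $2$-jets of the $\phi_k$ span the space of $2$-jets at every point, and the pairs $(\phi_k(x),\phi_k(y))$ span $V_x\oplus V_y$ whenever $x\ne y$.
\end{lem}

\begin{proof}
Consider the non-zero distributions $\ell$ which depend only on the $2$-jet at one point, or on the values at two points. They are parametrized by two finite-dimensional manifolds, and we must show that none of them annihilates all $\phi_k$. Fix $\ell_0$ in one of these manifolds, of dimension $D$. Since $\ell_0$ is not smooth, there are distinct frequencies $\lambda_0,\dots,\lambda_D$ with $P_{\lambda_a}\ell_0\ne0$. Put
\[
L_a(\ell,F)=\ell(\re P_{\lambda_a}w_F)=\int_0^1\cos(\lambda_at)(F(t),P_{\lambda_a}\ell)\,dt .
\]
The functionals $L_a(\ell_0,\cdot)$ are linearly independent on $\cX(\Omega)$. Indeed, a relation between them gives $\sum_ac_a\cos(\lambda_at)P_{\lambda_a}\ell_0=0$ on $\Omega$. This extends to $M\times\{0\}\subset\overline\Omega$, and so all $c_a$ vanish.

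Choose $G_0,\dots,G_D\in\cX(\Omega)$ and a compact neighborhood $\mathcal N$ of $\ell_0$ on which the matrix $L_a(\ell,G_b)$ is invertible. The set of $F$ for which $L_0(\ell,F)=\dots=L_D(\ell,F)=0$ for some $\ell\in\mathcal N$ is closed. It contains $F+\sum_bc_bG_b$ only if $(c_b)$ lies in the image of a smooth map $\mathcal N\to\R^{D+1}$, which is a null set. Hence it is nowhere dense. Countably many neighborhoods $\mathcal N$ cover both manifolds.
\end{proof}

For $t\in[r_m,2r_m]$ put
\[
Y_m(t)=\int_{r_m}^t\cos(s\Lambda)F(s)\,ds=\re\big(\psi_F(t)-\psi_F(r_m)\big).
\]

\begin{lem}\label{lem_delta}
There is $C>0$ such that a generic $F\in\cX(\Omega)$ has the following property. For every $x\in M$ there are an orthonormal basis $e_1,\dots,e_d$ of $V_x$, a sequence of indices $m\to\infty$, and numbers $c_m>0$ and $t_{m,a}\in[r_m,2r_m]$ such that along this sequence $x_m\to x$,
\begin{equation}\label{eq_delta}
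\max_{r_m\le t\le2r_m}\|\psi_F(t)\|<Cc_mr_m^{-n/2},
\end{equation}
and $c_m^{-1}Y_m(t_{m,a})\to e_a\delta_x$ in the sense of distributions, $a=1,\dots,d$.
\end{lem}

\begin{proof}
Take a countable basis of balls $O$, with an orthonormal frame $(e_a)$ near the closure of each. Given $O$ and $l\ge1$, consider the set of $F$ for which there are $m>l$ with $x_m\in O$, and $c_m$, $t_{m,a}$, satisfying \eqref{eq_delta} and
\begin{equation}\label{eq_close}
\|c_m^{-1}Y_m(t_{m,a})-e_a(x_m)\delta_{x_m}\|_{H^{-n-1}}<1/l,\qquad a=1,\dots,d.
\end{equation}
This set is open. If $F$ belongs to all these sets, we obtain the claim by letting $O$ shrink to $x$ and $l\to\infty$, and passing to a subsequence along which the frames converge.

It remains to prove density. Elements of $\cX(\Omega)$ are flat at $t=0$, so we may assume that $F$ vanishes near $t=0$. Take a large $m$ with $B(x_m,r_m)\subset O$. Choose $0\le b\in C_0^\infty(B(x_m,r_m))$ with $\int b\,d\mu=1$ and $\|b\|\le C_1r_m^{-n/2}$, where $C_1$ is independent of $m$. Choose $\beta_a\in C_0^\infty(r_m,2r_m)$ with disjoint supports, $\beta_a(t_{m,a})=1$ and $\int|\beta_a'|\,dt=2$. Replace $F$ by
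\[
F+c_m\sum_a\beta_a'(t)\,b(x)e_a(x).
\]
Then \eqref{eq_delta} holds with $C=2dC_1+1$. Since
\[
\|(\cos(s\Lambda)-1)f\|_{H^{-n-1}}\le C's\|f\|_{H^{-n}}\le C''s\|f\|_{L^1},
\]
we have $c_m^{-1}Y_m(t_{m,a})=be_a+O(r_m)$ in $H^{-n-1}$. As $H^{n+1}\subset C^1$, this gives \eqref{eq_close} for large $m$. Both conditions are independent of $c_m$, which we now take as small as we wish.
\end{proof}

\subsection{Reconstruction of the manifold and the vector bundle}
Let $F_1,F_2$ be as in Theorem \ref{thm_one}. In case (i) we may assume by symmetry that $n_2\ge n_1$. Fix $x\in M_1$, and apply Lemma \ref{lem_delta} to $F_1$. Put $y^{(j)}_{m,a}=c_m^{-1}Y^{(j)}_m(t_{m,a})$, with the same $c_m$ and $t_{m,a}$ for both systems. By Lemma \ref{lem_data},
\begin{equation}\label{eq_pair}
(y^{(1)}_{m,a},\phi_k^{(1)})=(y^{(2)}_{m,a},\phi_k^{(2)}).
\end{equation}
By \eqref{eq_energy}, the bound \eqref{eq_delta} holds also for $F_2$, so $\|y^{(2)}_{m,a}\|\le2Cr_m^{-n_1/2}$. By Lemma \ref{lem_speed}, the sections $y^{(2)}_{m,a}$, $a=1,\dots,d_1$, are supported in one ball of radius $O(r_m)$. Therefore
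\[
\|y^{(2)}_{m,a}\|_{L^1}=O\big(r_m^{(n_2-n_1)/2}\big).
\]
Along a subsequence, $y^{(2)}_{m,a}\to v_a\delta_y$ for a point $y\in M_2$ and vectors $v_a\in V_{2,y}$. In case (ii) we have $y=x$. Passing to the limit in \eqref{eq_pair}, we get
\begin{equation}\label{eq_Psi}
\phi_k^{(1)}(x)=\Psi\,\phi_k^{(2)}(y)\quad\text{for all }k,\qquad\text{where }\Psi=\sum_a\langle\cdot,v_a\rangle e_a .
\end{equation}
By Lemma \ref{lem_jets}, $\Psi:V_{2,y}\to V_{1,x}$ is onto. Thus $n_1=n_2$, since otherwise all $v_a$ would vanish, and $d_2\ge d_1$. In case (i) we may now exchange the systems. So in both cases $d_1=d_2=d$ and $\Psi$ is invertible.

In case (ii) we put $\kappa=\mathrm{id}$. The vectors $\phi_k^{(2)}(x)$ span $V_{2,x}$, so \eqref{eq_Psi} shows that $\Psi$ is unique and smooth in $x$.

In case (i) let $\Gamma_j(x)\subset\R^N$ be the range of the map
\[
V_{j,x}\ni v\mapsto\big(\langle\phi_k^{(j)}(x),v\rangle\big)_{k\le N}.
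\]
For large $N$ the $1$-jets of $\phi^{(j)}_1,\dots,\phi^{(j)}_N$ span at every point, by Lemma \ref{lem_jets} and compactness. Then $\Gamma_j$ is an immersion of $M_j$ into the Grassmannian of $d$-planes, since a non-zero vector in the kernel of $d\Gamma_j$ would give a linear relation between the $1$-jets. In particular, $\Gamma_j$ separates distinct points at distance less than some $\delta>0$, and this persists when $N$ increases. The remaining pairs form a compact set, so by Lemma \ref{lem_jets} they are separated when $N$ is large enough. Thus $\Gamma_j$ is an embedding.

By \eqref{eq_Psi}, $\Gamma_1(x)=\Gamma_2(y)$, and by symmetry the two images coincide. Hence $\kappa=\Gamma_2^{-1}\circ\Gamma_1$ is a diffeomorphism and $y=\kappa(x)$. Again \eqref{eq_Psi} shows that $\Psi$ is smooth in $x$.

\subsection{Reconstruction of the operator $A$}
Put $(S_0u)(\kappa(x))=\Psi(x)^{-1}u(x)$. Then $S_0\phi_k^{(1)}=\phi_k^{(2)}$. The differential operator $A_1-S_0^{-1}A_2S_0$ has order at most two and annihilates every $\phi_k^{(1)}$. By Lemma \ref{lem_jets} it is zero.

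Consequently $S_0$ and $S_0^*$ map eigenspaces to eigenspaces with the same eigenvalue. The operator $Q=S_0^*S_0$ is a smooth positive endomorphism of $V_1$ which preserves each eigenspace of $A_1$, and so is $Q^{-1/2}$. Hence $S=S_0Q^{-1/2}$ is an intertwiner induced by a bundle isomorphism covering $\kappa$. Being an isometry, it has the form \eqref{eq_iso}. The proof of Theorem \ref{thm_one} is complete.

\section{Proof of Theorem \ref{thm_region}}\label{sec_region}

\subsection{Construction of an intertwiner}

\begin{prop}\label{prop_inter}
Let $U_j$ be a uniqueness set for $A_j$, $j=1,2$. Let $J=J_\infty$, or let $J=[0,1]$ and assume that the eigenvalues of $A_1$ have multiplicity at most two. There are residual sets $\cG_j\subset L^2_{\rm loc}(J,L^2(U_j,V_j))$, each depending only on $\cS_j$, $U_j$ and $J$, with the following property. If $F_j\in\cG_j$ have the same energy functions, then there is an intertwiner $S$ with
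\begin{equation}\label{eq_inter}
SF_1=F_2,\qquad S\chi_{U_1}S^{-1}=\chi_{U_2}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. Two observations.} We say that $F$ \emph{fills} $U$ if the sections $\int h(t)F(t)\,dt$, with $h\in L^2(\R)$ real and compactly supported, are dense in $L^2(U,V)$. This is a generic property. Indeed, for $f\in L^2(U,V)$ and $\eps>0$, the set of $F$ with $\|\int hF\,dt-f\|<\eps$ for some $h$ is open. To see that it is dense, approximate $F$ on a unit interval of $J$ by a finite sum $\sum h_a(t)f_a$, and add a small multiple of $h(t)f$, where $h\ne0$ is orthogonal to all $h_a$. We require all elements of $\cG_j$ to fill $U_j$. Then the second identity in \eqref{eq_inter} follows from the first.

Next, consider the real vector space $\mathcal R=\{w_f:f\in L^2([0,1],L^2(U,V))\}$. We claim that
\begin{equation}\label{eq_onto}
P_\omega\mathcal R\ \text{ is the whole complexified eigenspace.}
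\end{equation}
Otherwise there would be real $\phi,\phi'\in\ker(\Lambda-\omega)$, not both zero, with $\cos(\omega t)\phi+\sin(\omega t)\phi'=0$ on $U\times[0,1]$. This is impossible for a uniqueness set.

\emph{Step 2. The schedule $[0,1]$.} By \eqref{eq_onto}, for a generic $F$ the sections $\re P_\omega w_F$ and $\im P_\omega w_F$ span every eigenspace of dimension at most two. We include this in the definition of $\cG_j$. Then the $\phi_k^{(1)}$ are complete. By Lemma \ref{lem_data}, the map $\phi_k^{(1)}\mapsto\phi_k^{(2)}$ extends to an isometry $S$ of $L^2(M_1,V_1)$ onto the closed span $H$ of the $\phi_k^{(2)}$. It preserves frequencies, and $SF_1=PF_2$, where $P$ is the orthogonal projection onto $H$. Since $P$ commutes with $A_2$,
\[
E_{A_2}(F_2;t)=E_{A_1}(F_1;t)+E_{A_2}((1-P)F_2;t).
\]
So the last term vanishes for all $t$, and $(1-P)F_2=0$ by \eqref{eq_energy}. Thus $L^2(U_2,V_2)\subset H$. The space $H^\perp$ is spanned by eigensections, which then vanish on $U_2$. Hence $H^\perp=0$.

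\emph{Step 3. The schedule $J_\infty$.} The set $\mathcal T$ of admissible delays consists of the $T>0$ with $|T-(4^m-4^k)|>1$ for all $m\ge k\ge1$. It is open, has density one, and contains $[4^l,2\cdot4^l]$ for all $l\ge1$. Put
\[
\xi_l=z_F(4^l)+w_{f_l},\qquad f_l(s)=F(4^l+s),\quad 0\le s\le1.
\]
Then $z_F(4^l+\sigma)=e^{i\sigma\Lambda}\xi_l$ for $1\le\sigma\le3\cdot4^l$. We require that every unit vector of $\mathcal R$ be a limit point of the sequence $\xi_l/\|\xi_l\|$. This is a generic property. Indeed, given $f$ with $\|w_f\|=1$ and $\eps,l_0>0$, the set of $F$ for which $\xi_l/\|\xi_l\|$ is within $\eps$ of $w_f$ for some $l>l_0$ is open. It is dense, because we may replace a late burst $f_l$ by a large multiple of $f$.

Let $\xi\in\mathcal R_1$ be a unit vector. By \eqref{eq_energy}, $\|\xi^{(1)}_l\|=\|\xi_l^{(2)}\|$. Along a subsequence, the normalized vectors converge to $\xi$ in the first system, and weakly to some $\eta$ in the second. By \eqref{eq_cross}, the quantity $\re(z_F(t),z_F(t+T))$ is the same in both systems for $T\in\mathcal T$. We use this twice.

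First fix $t\ge0$ and $\sigma\ge t+1$, and take $T=4^l+\sigma-t$, which is admissible for large $l$. In the limit,
\[
\re(z_{F_1}(t),e^{i\sigma\Lambda_1}\xi)=\re(z_{F_2}(t),e^{i\sigma\Lambda_2}\eta).
\]
By \eqref{eq_Bohr}, $(\psi_{F_1}(t),P_\omega\xi)=(\psi_{F_2}(t),P_\omega\eta)$. Differentiating, we get
\begin{equation}\label{eq_xi}
(F_1(t),P_\omega\xi)=(F_2(t),P_\omega\eta)\quad\text{for almost all }t.
\end{equation}

Secondly, take $t=4^l+1$. Then $(\cos(T\Lambda)\xi_l,\xi_l)$ is the same in both systems for $T\in\mathcal T$, $T<3\cdot4^l-1$. For $h\in C_0^\infty(\mathcal T)$ the operator $\int h(T)\cos(T\Lambda)\,dT$ is compact, so we may pass to the weak limit after integrating against $h$. Hence $(\cos(T\Lambda_1)\xi,\xi)=(\cos(T\Lambda_2)\eta,\eta)$ on $\mathcal T$, and \eqref{eq_Bohr} gives
\begin{equation}\label{eq_norm}
\|P_\omega\xi\|=\|P_\omega\eta\|.
\end{equation}
By homogeneity, every $\xi\in\mathcal R_1$ admits an $\eta$ satisfying \eqref{eq_xi} and \eqref{eq_norm}.

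Now let $v_j=\int hF_j\,dt$, with the same $h$ in both systems. By \eqref{eq_onto} we can choose $\xi$ with $P_\omega\xi=P_\omega v_1$. Then
\[
\|P_\omega v_1\|^2=(v_2,P_\omega\eta)\le\|P_\omega v_2\|\,\|P_\omega v_1\|.
\]
By symmetry, $\|P_\omega v_1\|=\|P_\omega v_2\|$ for all $h$ and $\omega$. Since $F_j$ fills a uniqueness set, the sections $P_\omega v_j$ exhaust the eigenspaces. Hence $P_\omega v_1\mapsto P_\omega v_2$ defines an intertwiner $S$. It satisfies $Sv_1=v_2$ for all $h$, that is, $SF_1=F_2$.
\end{proof}

It remains to show that an intertwiner satisfying \eqref{eq_inter} is an isomorphism. We verify the hypothesis of Proposition \ref{prop_local}, using only the roughness or asymmetry of $U_1$. If $U_2$ has the same property, the argument applies also to $S^{-1}$, and so $d_1=d_2$. This will prove all assertions of Theorem \ref{thm_region}.

\subsection{Rough regions}
Let $O$ and $\eps_k$ be as in the definition of a rough set for $U_1$. Put
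\[
\mathcal N_j=\{u\in C^\infty(M_j,V_j):K(\chi_{U_j}u,\eps_k)=o(\eps_k^{1/4})\}.
\]
An operator which is bounded on $L^2$ and on $H^1$ increases $K$ at most by a constant factor. Hence $S\mathcal N_1=\mathcal N_2$, and $\mathcal N_j$ is a vector space invariant under all smooth endomorphisms of $V_j$.

A section $u$ belongs to $\mathcal N_1$ exactly when $K(\langle u,e\rangle\chi_{U_1},\eps_k)=o(\eps_k^{1/4})$ for all smooth sections $e$. So $\mathcal N_1$ contains the sections supported away from $\overline O$, and its elements vanish on $O$. Its closure is therefore $L^2(M_1\setminus O,V_1)$.

The orthogonal projection onto the closure of $\mathcal N_2$ commutes with all smooth endomorphisms of $V_2$. It is thus multiplication by a scalar function. We conclude that $S\chi_OS^{-1}$ is multiplication by a characteristic function. The Borel sets with this property form a $\sigma$-algebra, so all Borel sets have it. By uniform approximation, the hypothesis of Proposition \ref{prop_local} holds.

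\begin{rem}\label{rem_KL}
The same argument recovers \cite[Theorem 1.1]{KL}. Fix one interval $I_q\subset(0,1)$, and apply Lemma \ref{lem_data} to the union over $p$ of the dense families in $U_p\times I_q$. The excited eigensections are complete in both systems, so there is an intertwiner matching the sources. It satisfies $S\chi_{U_p^{(1)}}S^{-1}=\chi_{U_p^{(2)}}$ for all $p$. These sets generate the Borel $\sigma$-algebras, so Proposition \ref{prop_local} applies to $S$ and $S^{-1}$. Only $N\le2$ is used, the manifolds, densities and bases may differ, and connectedness plays no role. If $M_1=M_2$ and the bases agree, then $\kappa$ preserves every $\overline{U_p}$, and hence $\kappa=\mathrm{id}$.
\end{rem}

\subsection{Asymmetric regions}\label{sec_asym}
Let $\mathcal C$ be the set of real $f\in C(M_1)$ such that $SfS^{-1}$ is multiplication by a continuous function. This is a closed unital subalgebra of $C(M_1)$.

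Suppose that $O\subset M_1$ and $O'\subset M_2$ are non-empty open sets with $S\chi_OS^{-1}=\chi_{O'}$. By Lemma \ref{lem_control}, $S\chi_{O_r}S^{-1}=\chi_{O'_r}$ for all $r>0$. Since $\dist(\cdot,O)=\int_0^\infty(1-\chi_{O_r})\,dr$, we get $\dist(\cdot,O)\in\mathcal C$. In particular, $\dist(\cdot,U_1)\in\mathcal C$.

Let $f\in\mathcal C$ have a zero, and let $f'=SfS^{-1}$. By the functional calculus, the preceding paragraph applies to $O=\{|f|<\eps\}$ and $O'=\{|f'|<\eps\}$. Letting $\eps\to0$, we obtain $\dist(\cdot,f^{-1}(0))\in\mathcal C$.

Call two points equivalent if no function in $\mathcal C$ separates them. As $\mathcal C$ is separable, each class is the zero set of a function in $\mathcal C$. So the distance to each class belongs to $\mathcal C$, and is constant on classes. We have obtained an equidistant partition for which $\overline{U_1}$ is a union of classes. By asymmetry, $\mathcal C$ separates points, and $\mathcal C=C(M_1)$ by the Stone--Weierstrass theorem. The proof of Theorem \ref{thm_region} is complete.

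\section{Generic regions and operators. Proof of Theorem \ref{thm_generic}}\label{sec_generic}

\subsection{Proof of (i)}
Fix $O$ in a countable basis of balls. Choose $\theta_l\in C^\infty(M)$ supported away from $\overline O$ and equal to one outside its $1/l$-neighborhood. Choose non-zero $\zeta_l\in C_0^\infty(O)$ such that every non-empty open subset of $O$ contains the support of some $\zeta_l$. Let $\mathcal U_m$ consist of the sets $U$ for which there is $\eps<1/m$ with
\[
K(\theta_l\chi_U,\eps)<\eps^{1/3},\qquad K(\zeta_l\chi_U,\eps)>\eps^{1/4},\qquad l\le m.
\]
The set $\mathcal U_m$ is open. Every $U\in\bigcap_m\mathcal U_m$ satisfies the condition of roughness for $O$. Indeed, if $\supp\theta\cap\overline O=\emptyset$, then $\theta$ is a smooth multiple of some $\theta_l$, and if $\theta\not\equiv0$ on $O$, then some $\zeta_l$ is a smooth multiple of $\theta$.

To prove that $\mathcal U_m$ is dense, start with a smoothly bounded set $U_0$. Mollification gives $K(\theta_l\chi_{U_0},\eps)=O(\eps^{1/2})$. Given a small $\eta>0$, choose $D_j\subset O$ with $\chi_{D_j}\to\eta\chi_O$ weakly, and put $U^j=U_0\triangle D_j$. Then $\mu(D_j)\to\eta\mu(O)$ and $\theta_l\chi_{U^j}=\theta_l\chi_{U_0}$. The functions $\zeta_l\chi_{U^j}$ converge weakly, and the $L^2$ distance to their limit tends to $\sqrt{\eta(1-\eta)}\,\|\zeta_l\|$. Since $H^1$ is compactly embedded in $L^2$, it follows that
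\[
\liminf_{j\to\infty}K(\zeta_l\chi_{U^j},\eps)\ge\sqrt{\eta(1-\eta)}\,\|\zeta_l\|
\]
for each fixed $\eps$. Taking first $\eps$ small and then $j$ large, we get $U^j\in\mathcal U_m$.

\subsection{Proof of (ii)}
Given an equidistant partition, call a set \emph{saturated} if it is a union of classes, and a function \emph{basic} if it is constant on classes. The distance to a non-empty saturated set is basic. Hence the closure of a saturated set is saturated.

\begin{lem}\label{lem_points}
Suppose that $\{x_0\},\dots,\{x_n\}$ are distinct classes of an equidistant partition, that $x_1,\dots,x_n$ are not in the cut locus of $x_0$, and that the minimizing geodesics from $x_0$ to these points have linearly independent initial directions. Then all classes are points.
\end{lem}

\begin{proof}
The basic functions $\dist(\cdot,x_i)$, $1\le i\le n$, are coordinates in a small ball $B$ centered at $x_0$. Since $B$ is saturated, each of its points is a class. Let $x,y\notin B$ be in the same class, and choose $z\in B\setminus\{x_0\}$ on a minimizing geodesic from $x_0$ to $x$. The points $x$ and $y$ have the same distances to $x_0$ and to $z$, so $\dist(x_0,y)=\dist(x_0,z)+\dist(z,y)$. Thus $y$ lies on the same geodesic, and $y=x$.
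\end{proof}

Take a closed cube $Q$ in a chart inside the given open set. Choose points at Euclidean distance $2^{-k}$ from $Q$, $k\ge k_0$, which accumulate at every point of $\p Q$. Let $D_k$ be the closed Euclidean ball of radius $\rho_k=2^{-k^2}$ about the $k$-th point, and let $U$ be the union of the interiors of these balls. Here $k_0$ is large.

Fix a metric and an equidistant partition for which $\overline U=\p Q\cup\bigcup_kD_k$ is saturated. Near $Q$ the Riemannian and Euclidean distances agree up to a factor $L$. The set
\[
Z_k=\{x:\dist(x,M\setminus\overline U)\ge\rho_k/L\}
\]
is saturated. For large $k$ it is contained in $X_k=\bigcup_{j\le k}D_j$, because $\rho_{k+1}/\rho_k\to0$. Every point of $X_k$ is within the distance $L\rho_k$ of $Z_k$, while the Euclidean distance between $X_k$ and $\overline U\setminus X_k$ is at least $2^{-k-2}$. So for large $k$ the set $X_k=\overline U\cap\{\dist(\cdot,Z_k)\le L\rho_k\}$ is saturated, and so is $D_k$.

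For $z\in\p Q$, the function $\dist(\cdot,z)$ is a limit of the basic functions $\dist(\cdot,D_k)$ along a subsequence. Hence $\{z\}$ is a class. Now apply Lemma \ref{lem_points} to a vertex of $Q$ and to nearby points on the $n$ edges issuing from it.

\subsection{Proof of (iii)}
We first show that the metrics for which $U$ is asymmetric form a $G_\delta$. Let $g_k\to g$. Suppose that each $g_k$ has an equidistant partition for which $\overline U$ is saturated, and which has two equivalent points at distance at least $1/m$ in a fixed metric. It suffices to show that $g$ has the same property.

The $g_k$-distance $\delta_k(x,y)$ from $x$ to the class of $y$ is a pseudometric, bounded by $\dist_{g_k}$. A subsequence converges uniformly to a pseudometric $\delta\le\dist_g$. Define the new classes by $\delta(x,y)=0$. Passing to the limit with nearest points, we see that $\delta(x,y)$ is the $g$-distance from $x$ to the class of $y$. So the new partition is equidistant. The inequality $\dist_{g_k}(x,\overline U)\le\dist_{g_k}(y,\overline U)+\delta_k(x,y)$ passes to the limit, so $\overline U$ is saturated. The pairs of equivalent points pass to the limit as well.

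The set $\varphi(U)$ is asymmetric for $g$ exactly when $U$ is asymmetric for $\varphi^*g$. Hence both assertions follow once we show that, for every $g$ and $U$, there is $\varphi$ arbitrarily close to the identity in $C^\infty$ such that $\varphi(U)$ is asymmetric. We make three successive small perturbations. At each stage $C$ denotes the closure of the current region, $\Sigma$ its boundary, and $\nu$ the exterior unit normal. To \emph{displace} $\Sigma$ by a small function $\theta\in C^\infty(\Sigma)$ means to move $y\in\Sigma$ to $\exp_y(\theta(y)\nu)$.

\emph{Step 1. Every point has at most $n+1$ nearest points in $C$.} Let $D_0,\dots,D_{n+1}$ be disjoint closed balls from a countable basis. The set of $\varphi$ for which some $x$ has a nearest point of $\varphi(C)$ in each $D_i$ is closed. By Baire's theorem it is enough to show that it is nowhere dense. Replacing $C$ by $\varphi(C)$, we may work near the identity.

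Choose disjoint compact neighborhoods $D_i'$ of $D_i$, and put $\Sigma_i=\Sigma\cap D_i'$. If some $\Sigma_i$ is empty, there is nothing to prove. Otherwise displace $\Sigma$ by $\sum s_i\theta_i$, where the $\theta_i\ge0$ have disjoint supports, $\theta_i=1$ near $\Sigma_i$, and the $s_i>0$ are small. The new set $C'$ contains the $s_i$-neighborhood of $\Sigma_i$, and the points of $\p C'\cap D_i$ are at distance $s_i$ from $\Sigma_i$. So if $x$ has a nearest point of $C'$ in each $D_i$, then
\[
s_i=\dist(x,\Sigma_i)-\dist(x,C'),\qquad i=0,\dots,n+1.
\]
This places $(s_i)$ in the image of a Lipschitz map $M\times\R\to\R^{n+2}$, which is a null set.

\emph{Step 2. There is a unique point farthest from $C$.} Let $p$ be a farthest point, let $\rho=\dist(p,C)$, and let $Z\subset\Sigma$ be the finite set of points nearest to $p$. Choose a smooth $\theta$ which vanishes exactly on $Z$ and satisfies $0\le\theta(y)\le\dist(p,y)-\rho$. Displace $\Sigma$ by $\eps\theta$ with $\eps>0$ small. This changes neither $\dist(p,C)$ nor $Z$. Any other farthest point has the form $\exp_y(\rho\nu)$ with $y\in\Sigma\setminus Z$, and its distance to $C$ decreases. So $p$ is now the only farthest point.

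This situation is stable in the following sense. Given a neighborhood of $Z$, let $\varphi$ be the identity on it and sufficiently close to the identity elsewhere. Then $\dist(\cdot,\varphi(C))=\dist(\cdot,C)$ near $p$. So $p$ is the only point farthest from $\varphi(C)$, and $Z$ is still its set of nearest points.

\emph{Step 3. Construction of $n+1$ classes which are points.} Let $\varphi$ be as just described, and consider any equidistant partition for which $\varphi(C)$ is saturated. Then $\varphi(\Sigma)$, $\{p\}$ and $Z$ are saturated. For a fixed small $\delta>0$, so is
\[
Z'=\{\exp_z(\delta\nu):z\in Z\}=\{\dist(\cdot,Z)=\delta\}\cap\{\dist(\cdot,p)=\rho-\delta\}.
\]
Thus $f=\dist(\cdot,Z)$ and $h=\dist(\cdot,Z')$ are basic, and they do not depend on $\varphi$. They are smooth in a punctured neighborhood of $Z$. As a point of $\Sigma$ tends to $z\in Z$, the gradient of $h$ tends to $-\nu$ and that of $f$ becomes tangent to $\Sigma$. Hence $df$ and $dh$ are independent on $\Sigma\cap\{0<f<s_*\}$ for some $s_*>0$.

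Choose disjoint closed intervals $[s_i-\eta,s_i+\eta]\subset(0,s_*)$, $i=0,\dots,n$, such that $f$ takes the values $s_i$ on $\Sigma$. Put $W_i=\{|f-s_i|<\eta\}$. For large $\beta$, the function $f_i=h+\beta(f-s_i)^2$ attains its minimum over $\Sigma$ only in $W_i$. Let $y_i$ be a minimum point. Since $df_i(y_i)\ne0$, there is a chart in $W_i$ around $y_i$ whose first coordinate is $f_i$. In this chart put
\[
\varphi(y)=y+\theta_i(y)v_i,
\]
where $\theta_i\ge0$ is a cutoff function attaining its maximum $1$ only at $y_i$, and $v_i$ is a small vector with negative first component. Let $\varphi$ be the identity outside these charts.

For small $v_i$ the stability statement of Step 2 applies, and $x_i=y_i+v_i$ is the only minimum point of the basic function $f_i$ on $\varphi(\Sigma)$. Hence $\{x_i\}$ is a class. The points $x_i$ range independently over non-empty open sets, and cut loci are closed and nowhere dense. So we can choose the $v_i$ in such a way that Lemma \ref{lem_points} applies. Then $\varphi(U)$ is asymmetric, and the proof of Theorem \ref{thm_generic} is complete.

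\begin{rem}\label{rem_simple}
The multiplicity assumption in Theorem \ref{thm_region} is generic too. By the usual argument, cf.\ \cite{Uhl}, the spectrum of $A+Q$ is simple for a generic smooth symmetric endomorphism $Q$ of $V$. Indeed, let $\phi,\phi'$ be orthonormal eigensections with the same eigenvalue. If no perturbation $Q$ split this eigenvalue to first order, we would have $\phi\otimes\phi=\phi'\otimes\phi'$ and $\phi\otimes\phi'+\phi'\otimes\phi=0$ at every point, forcing $\phi=0$. Hence the simplicity of the first $m$ eigenvalues is an open and dense condition for every $m$.
\end{rem}

\section{Examples of non-uniqueness}\label{sec_examples}

Suppose that an intertwiner $S$ maps $L^2(U_1,V_1)$ onto $L^2(U_2,V_2)$. For any schedule, $F\mapsto SF$ is a homeomorphism between the spaces of sources, and it preserves the energy functions. So any two residual sets contain a pair of sources with the same data. For $U_j=M_j$ this applies to every isospectral pair, such as that of \cite{Milnor}. Some restriction on the support is therefore necessary. The hypotheses of Theorem \ref{thm_region} cannot be omitted either.

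\begin{prop}
In each of the following cases there are non-isomorphic systems and an intertwiner which maps $L^2(U_1,V_1)$ onto $L^2(U_2,V_2)$.
\begin{itemize}
\item[(i)] $M_1=M_2=M$ is arbitrary, $d_1=d_2=2$, and $U_1=U_2=U$ is any measurable set such that $U$ or its complement has an interior point.
\item[(ii)] $M_1=M_2=M$, $d_1=d_2=2$, both operators are of Laplace type for a given metric $g$, and $U_1=U_2=U$ is any open set preserved by an isometry $\gamma\ne\mathrm{id}$.
\item[(iii)] $M_1,M_2$ are suitable surfaces, $A_j=1-\Delta_{g_j}$ acts on functions, and $U_1,U_2$ are arbitrarily small discs.
\end{itemize}
\end{prop}

\begin{proof}
Let $L=1-\Delta_g$, and use the Riemannian densities.

(i) Let $\varphi\ne\mathrm{id}$ be a diffeomorphism supported in a small ball on which $\chi_U$ is constant. It is not an isometry. Let $S_\varphi$ be the induced orthogonal operator on $L^2(M)$. Then $1\oplus S_\varphi$ commutes with $\chi_U$ and intertwines $L\oplus L$ with $L\oplus S_\varphi LS_\varphi^{-1}$. Only the first of these operators has a scalar principal symbol.

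(ii) Take a smooth $q\ge0$ with $q\circ\gamma\ne q$. The operator $1\oplus\gamma^*$ commutes with $\chi_U$ and intertwines $(L+q)\oplus(L+q)$ with $(L+q)\oplus(L+q\circ\gamma)$. A bundle endomorphism commuting with one of these operators is a constant matrix commuting with its potential. Such matrices form a space of dimension four in the first case, and two in the second.

(iii) We use Sunada's construction \cite{Sunada}, with branched coverings as in \cite{BT}. The simple group $G=\mathrm{GL}_3(\mathbb F_2)$ acts on the seven points and on the seven lines of the Fano plane. These $G$-sets are not isomorphic, but their permutation representations are orthogonally equivalent. The elements of order seven generate $G$ and act as $7$-cycles on both sets. Choose generators $c_1,\dots,c_r$ of order seven with product one. Let $\pi_j:M_j\to X$ be the two associated seven-sheeted coverings of the sphere $X$, branched over $r$ points.

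Give $X$ a metric which is a flat cone of angle $2\pi/7$ near each branch point and is smooth elsewhere. We choose it so that the curvature has a unique maximum point $o$, and no non-trivial germ of an isometry fixes $o$. The lifted metrics are smooth. The preimage $U_j$ of a small disc about the first branch point is a disc.

The equivalence of representations, applied fiber by fiber, gives an orthogonal map $S:L^2(M_1)\to L^2(M_2)$ which commutes with multiplication by functions on $X$. It preserves the Dirichlet integral of functions supported away from the branch points. These functions are dense in $H^1$, so $S$ is an intertwiner.

An isomorphism of the systems would give an isometry $\kappa:M_1\to M_2$. It would map $\pi_1^{-1}(o)$ to $\pi_2^{-1}(o)$, so $\pi_2\circ\kappa=\pi_1$ near $\pi_1^{-1}(o)$. Both sides are local isometries outside a finite set, whose complement is connected, so they would agree everywhere. The two $G$-sets would then be isomorphic, a contradiction.
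\end{proof}

\end{document}
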